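\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{nota}{Notations}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dpr}{d_{\mathrm{pr}}}

\title[Rotating waves and instability]{Rotating waves and instability for the
Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a single contraction argument, we obtain pairs of exact solutions of the
semiclassical Gross--Pitaevskii equation which concentrate on a circle of $\R^3$
and turn slowly in opposite directions. They give a short proof of Thomann's
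theorems on geometric and projective instability, for both signs of the
nonlinearity and with no logarithmic restriction on the time.
\end{abstract}

\maketitle

\section{Introduction}

We consider the equation
\begin{equation}\label{GP}
ih\partial_t u+h^2\Delta u-|x|^2u=a_hh^2|u|^2u,\qquad (t,x)\in\R^{1+3},
\end{equation}
a model for a trapped Bose--Einstein condensate. Here $0<h\leq 1$, and the real
number $a_h$ may have either sign. Our solutions belong to
$C(\R;\Sigma)\cap C^1(\R;\Sigma')$, where
$\Sigma=\{u\in H^1(\R^3):|x|u\in L^2(\R^3)\}$. We recall the two notions of
instability studied in \cite{BZ,Th}.

\begin{defi}[Geometric instability]
Equation \eqref{GP} is geometrically unstable if, for some solutions
$u_h^1,u_h^2$ with data bounded in $L^2$ and some times $t_h>0$,
\[
\frac{\|(u_h^2-u_h^1)(t_h)\|_{L^2}}{\|(u_h^2-u_h^1)(0)\|_{L^2}}
\longrightarrow+\infty\quad\text{as }h\longrightarrow0.
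\]
\end{defi}

\begin{defi}[Projective instability]
It is projectively unstable if the same holds with the $L^2$ distance replaced by
\[
\dpr(v_1,v_2)=\arccos\frac{|\langle v_1,v_2\rangle|}{\|v_1\|_{L^2}\|v_2\|_{L^2}}.
\]
\end{defi}

\begin{nota}
From now on $\|\cdot\|$ is the norm of $L^2(\R^3)$ and
$\langle u,v\rangle=\int u\bar v$. The constants implied by $\lesssim$,
$\gtrsim$, $\sim$ and $O(\cdot)$ are absolute.
\end{nota}

Our first statement concerns the $L^2$ distance.

\begin{theo}\label{thmgeom}
There are absolute constants $c_0,C_0>0$ with the following property. Let
$\kappa>0$ and $t_h>0$ satisfy
\[
|a_h|\kappa^2\leq c_0,\qquad |a_h|\kappa^2t_h\geq C_0.
\]
Then \eqref{GP} has two global solutions $u_h^1,u_h^2$, with distinct data and
$\|u_h^1(t)\|=\|u_h^2(t)\|=\kappa$, such that:

$(i)$ For all $0\leq t\leq t_h$,
\[
\frac{\|(u_h^2-u_h^1)(t)\|}{\|(u_h^2-u_h^1)(0)\|}\gtrsim |a_h|\kappa^2t.
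\]

$(ii)$ One has
\[
\|(u_h^2-u_h^1)(t_h)\|\geq\kappa,\qquad
\|(u_h^2-u_h^1)(0)\|\lesssim\frac{1}{|a_h|\kappa t_h}.
\]
Thus, if $\kappa$ is fixed and $|a_h|t_h\to+\infty$, the distance between the
data tends to $0$, and \eqref{GP} is geometrically unstable.
\end{theo}

These solutions concentrate on the circle
$\mathcal C=\{x_1^2+x_2^2=1,\ x_3=0\}$ and have bounded semiclassical energy:
for all $t\in\R$,
\begin{equation}\label{conc}
\|\operatorname{dist}(x,\mathcal C)\,u_h^j(t)\|\lesssim\kappa h^{\frac12},\qquad
\|h\nabla u_h^j(t)\|+\|xu_h^j(t)\|\lesssim\kappa.
\end{equation}
The same pair also separates in the projective distance.

\begin{theo}\label{thmproj}
The solutions of Theorem \ref{thmgeom} satisfy
\[
\dpr\big(u_h^2(t_h),u_h^1(t_h)\big)=\frac\pi2,\qquad
0<\dpr\big(u_h^2(0),u_h^1(0)\big)\lesssim\frac1{|a_h|\kappa^2t_h}.
\]
Thus, if $\kappa$ is fixed and $|a_h|t_h\to+\infty$, equation \eqref{GP} is
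projectively unstable.
\end{theo}

Theorems \ref{thmgeom} and \ref{thmproj} contain the two theorems of L.~Thomann
\cite{Th}, where it is assumed in addition that $h^{-1}$ is an integer and that
$t_h\ll\log\frac1h$. The bound in $(i)$ is written there as $|a|\kappa t$, with
constants independent of $h$; this is the same bound, since $\kappa$ does not
depend on $h$. For a given pair of solutions, $(i)$ can only hold on a bounded
interval, the numerator being at most $2\kappa$. Here that interval may be
prescribed as long as one likes.

\medskip
The use of eigenfunctions with large angular momentum to produce instability goes
back to N.~Burq, P.~G\'erard and N.~Tzvetkov \cite{BGT}, on the sphere. N.~Burq and
M.~Zworski \cite{BZ} carried it over to \eqref{GP} with $a_h>0$, by following the
phase of the ground state in an eigenfunction expansion. Their projective result
needs a potential with two matching wells. R.~Carles \cite{Ca} obtained
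instability in finite time, for defocusing equations, by geometric optics. The
proof in \cite{Th} covers both signs. It builds a three-term quasimode around a
minimizer of a limiting energy, proves exponential decay of each term, and
controls the true solution by weighted $H^2$ energy estimates and Gronwall's
lemma. Two quasimodes on disjoint circles then give projective instability.

We avoid these steps by working with exact solutions, so that no evolution problem
has to be solved or estimated. The only tools beyond elementary calculus are the
eigenfunctions of the harmonic oscillator and the contraction principle.

Several of the ideas involved are known. Exact solitary waves were used to prove
ill-posedness by C.~Kenig, G.~Ponce and L.~Vega \cite{KPV}, among others. That
rotational symmetry gives exact bound states near a closed orbit is a remark of
Burq, recorded in \cite{ACMT}. Rotating waves of the type below are called
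azimuthons in optics \cite{DSK}, and V.~Lashkin \cite{La} computed them
numerically in a three-dimensional harmonic trap. For Lyapunov--Schmidt
constructions of such states in dimension two, see \cite{KKC,GAP}. What we add is
a construction which is uniform in the angular momentum, and the observation that
one such wave and its mirror image exhibit both instabilities.

\medskip
Let us describe the Ansatz. Set
\begin{equation}\label{scaling}
n=\lceil h^{-1}\rceil,\qquad \gamma=\frac{a_h\kappa^2}{\sqrt{nh}},\qquad
u(t,x)=\kappa h^{-\frac34}\psi\big(t,h^{-\frac12}x\big).
\end{equation}
Then $|a_h|\kappa^2/\sqrt2\leq|\gamma|\leq|a_h|\kappa^2$ and
$\|u\|=\kappa\|\psi\|$, and \eqref{GP} becomes
\begin{equation}\label{GPn}
i\partial_t\psi=H\psi+\gamma\sqrt n\,|\psi|^2\psi,\qquad H=-\Delta+|y|^2.
\end{equation}
Let $(r,\theta,z)$ be the cylindrical coordinates of $y=h^{-1/2}x$, and put
\[
A=H-2n-3,\qquad D=-\frac in\partial_\theta,\qquad
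N(\phi)=\sqrt n\,\frac{|\phi|^2\phi}{\|\phi\|^2}.
\]
If $\phi\in\Sigma\setminus\{0\}$ and $\mu,\omega\in\R$ satisfy
\begin{equation}\label{stat}
A\phi+\gamma N(\phi)=\gamma(\mu+\omega D)\phi,
\end{equation}
then the rotating wave
\begin{equation}\label{wave}
\psi(t)=\frac{\e^{-i\lambda t}}{\|\phi\|}\,
\phi\Big(r,\theta-\frac{\gamma\omega t}{n},z\Big),\qquad
\lambda=2n+3+\gamma\mu,
\end{equation}
satisfies $i\partial_t\psi=(\lambda+\gamma\omega D)\psi$, and is therefore a global
solution of \eqref{GPn} of norm $1$. We shall take $\phi$ close to
$(1+s)e_++(1-s)e_-$, where $e_\pm$ are the ground states of $H$ with angular
momentum $\pm n$. The imbalance $s$ makes the wave turn, with
$|\omega|\gtrsim|s|$. Changing $s$ into $-s$ moves the data by $O(s)$ and reverses
the rotation.

\section{Construction of the rotating waves}

Recall that $L^2(\R^3)$ has an orthonormal basis of Schwartz eigenfunctions of $H$,
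the Laguerre--Hermite functions
\[
\e^{i\ell\theta}f_{|\ell|,p,q}(r,z),\qquad \ell\in\mathbb Z,\quad p,q\geq0,
\]
with $f_{|\ell|,p,q}$ real and with eigenvalue $2|\ell|+4p+2q+3$. Those with
$\ell=\pm n$ and $p=q=0$ are
\[
e_\pm=(\pi^{\frac32}n!)^{-\frac12}\,\e^{\pm in\theta}r^n\e^{-(r^2+z^2)/2}.
\]
We keep only the basis functions for which $\ell$ is an odd multiple of $n$. Let
$X$ be the completion of their \emph{real} span for the norm
\[
\|u\|_X^2=\langle(H-2n)u,u\rangle.
\]
Equivalently, $X$ is the set of $u\in\Sigma$ such that
\begin{equation}\label{sym}
u\big(r,\theta+\tfrac\pi n,z\big)=-u(r,\theta,z),\qquad
u(r,-\theta,z)=\overline{u(r,\theta,z)}.
\end{equation}
Its dual $X'$ is identified, through the $L^2$ pairing, with the elements of
$\Sigma'$ having the same symmetries. Let $Y\subset X$ and $Y'\subset X'$ be the
subspaces with no component on $e_+$ or $e_-$.

The operators $H$ and $D$ are diagonal in our basis. The eigenvalue of $H-2n$ is
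$3$ on $e_\pm$ and at least $5$ on the other retained functions. It is also at
least $1+|\ell|-n\geq|\ell|/n$. Hence
\begin{equation}\label{lin}
3\|u\|^2\leq\|u\|_X^2,\qquad Ae_\pm=0,\qquad
\|A^{-1}\|_{Y'\to Y}\leq\tfrac52,\qquad \|D\|_{X\to X'}\leq1.
\end{equation}
The nonlinearity is handled by the next lemma. Its proof is Ladyzhenskaya's
classical argument \cite{Lad}, with a gain coming from the antiperiodicity.

\begin{lemm}\label{lemL4}
For all $n\geq1$ and $u\in X$, one has $\sqrt n\,\|u\|_{L^4}^4\lesssim\|u\|_X^4$.
\end{lemm}

\begin{proof}
By density we may take for $u$ a finite combination of basis functions. Fix
$\theta$. Integrating from infinity, in $r$ or in $z$, gives
\[
r^{\frac12}|u|^2\leq2\int_0^\infty|u||\partial_ru|\,r^{\frac12}\dd r,\qquad
r^{\frac12}|u|^2\leq2\int_\R|u||\partial_zu|\,r^{\frac12}\dd z.
\]
The first bound depends only on $z$, and the second only on $r$. Multiply them,
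integrate, and use the Cauchy--Schwarz inequality:
\begin{equation}\label{lady}
\iint|u|^4r\dd r\dd z\leq4\Big(\iint|u|^2\dd r\dd z\Big)
\Big(\iint|\partial_ru|^2r\dd r\dd z\Big)^{\frac12}
\Big(\iint|\partial_zu|^2r\dd r\dd z\Big)^{\frac12}.
\end{equation}
By \eqref{sym}, each of $\operatorname{Re}u$ and $\operatorname{Im}u$ vanishes
somewhere in $[\theta,\theta+\frac\pi n]$, and $|u||\partial_\theta u|$ is
$\frac\pi n$-periodic. Therefore
\[
|u|^2\leq2\int_\theta^{\theta+\frac\pi n}|u||\partial_\theta u|\dd\theta'
=\frac1n\int_0^{2\pi}|u||\partial_\theta u|\dd\theta',
\]
so the first integral on the right of \eqref{lady} is at most
$n^{-1}\|u\|\,\|r^{-1}\partial_\theta u\|$. Integrating \eqref{lady} in $\theta$,
we get
\begin{equation}\label{lady2}
\|u\|_{L^4}^4\leq\frac4n\,\|u\|\,\|r^{-1}\partial_\theta u\|\,
\|\partial_ru\|\,\|\partial_zu\|.
\end{equation}
Only modes $|\ell|\geq n$ occur in $u$, so
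$\|r^{-1}\partial_\theta u\|\geq n\|r^{-1}u\|$. As
$\frac{n^2}{r^2}+r^2-2n=(\frac nr-r)^2$, this yields
\begin{equation}\label{coerc}
\|\partial_ru\|^2+\|\partial_zu\|^2+\big\|(\tfrac nr-r)u\big\|^2+\|zu\|^2
\leq\|u\|_X^2.
\end{equation}
Finally
$\|r^{-1}\partial_\theta u\|^2\leq\langle Hu,u\rangle=\|u\|_X^2+2n\|u\|^2
\lesssim n\|u\|_X^2$. Inserting these bounds in \eqref{lady2} proves the lemma.
\end{proof}

The symmetries \eqref{sym} pass to products $u_1\bar u_2u_3$. By H\"older's
inequality and Lemma \ref{lemL4}, we thus have
\begin{equation}\label{tri}
\|\sqrt n\,u_1\bar u_2u_3\|_{X'}\lesssim\|u_1\|_X\|u_2\|_X\|u_3\|_X.
\end{equation}
We shall also need the value of a Gaussian integral:
\begin{equation}\label{I}
I:=\sqrt n\,\|e_+\|_{L^4}^4=(2\pi)^{-\frac32}\sqrt n\,\binom{2n}{n}4^{-n}
\geq\tfrac12(2\pi)^{-\frac32}.
\end{equation}
The inequality holds because $\sqrt n\binom{2n}n4^{-n}$ increases with $n$.

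\begin{prop}\label{propwave}
There is an absolute constant $c_0>0$ such that, for $n\geq1$, $|\gamma|\leq c_0$
and $|s|\leq\frac12$, equation \eqref{stat} has a solution
$(\phi_s,\mu_s,\omega_s)\in X\times\R^2$, smooth in $s$, with
\begin{gather}
\langle\phi_s,e_\pm\rangle=1\pm s,\qquad 1\leq\|\phi_s\|\leq2,\qquad
\|\phi_s\|_X+\|\partial_s\phi_s\|_X\lesssim1,\label{P1}\\
(\phi_{-s},\mu_{-s},\omega_{-s})=(\overline{\phi_s},\mu_s,-\omega_s),\label{P2}\\
|\omega_s|\gtrsim|s|.\label{P3}
\end{gather}
\end{prop}

\begin{proof}
For $|s|\leq\frac12$ and $w\in Y$ with $\|w\|_X\leq1$, put
\[
\phi=(1+s)e_++(1-s)e_-+w,\qquad\text{so that}\quad 2\leq\|\phi\|^2\leq3.
\]
Define real numbers $\mu=\mu(s,w)$ and $\omega=\omega(s,w)$, and then $F(s,w)\in X'$,
by
\[
\mu\pm\omega=\frac{\langle N(\phi),e_\pm\rangle}{1\pm s},\qquad
F(s,w)=(\mu+\omega D)\phi-N(\phi).
\]
Since $De_\pm=\pm e_\pm$, this choice of $\mu$ and $\omega$ makes $F(s,w)$ lie in
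$Y'$. Equation \eqref{stat} now reads
\begin{equation}\label{fix}
w=\gamma A^{-1}F(s,w).
\end{equation}
By \eqref{lin} and \eqref{tri}, the maps $\mu$, $\omega$ and $A^{-1}F$ are composed
of multilinear maps of norm $O(1)$ and of divisions by $1\pm s\geq\frac12$ and by
$\|\phi\|^2\geq2$. So they are smooth in $(s,w)$, and they and their first two
derivatives are $O(1)$. For $c_0$ small, the right-hand side of \eqref{fix} is
therefore a contraction of the unit ball of $Y$, with constant $\frac12$. Its fixed
point $w_s$ is smooth in $s$, and \eqref{fix} and its derivative give
\begin{equation}\label{w}
\|w_s\|_X+\|\partial_sw_s\|_X\lesssim|\gamma|.
\end{equation}
Let $\phi_s,\mu_s,\omega_s$ be the values of $\phi,\mu,\omega$ at $(s,w_s)$. Then
\eqref{P1} holds.

Complex conjugation exchanges $e_+$ and $e_-$ and changes $D$ into $-D$. Hence
replacing $(s,w)$ by $(-s,\bar w)$ changes $(\phi,\mu,\omega,F)$ into
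$(\bar\phi,\mu,-\omega,\bar F)$. By uniqueness $w_{-s}=\overline{w_s}$, which gives
\eqref{P2}. In particular $\omega_0=0$.

It remains to prove \eqref{P3}. When $w=0$ we have $\phi=c_+e_++c_-e_-$ with
$c_\pm=1\pm s$. Expanding $|\phi|^2\phi$ and integrating in $\theta$, we find
\[
\mu\pm\omega=I\,\frac{c_\pm^2+2c_\mp^2}{c_+^2+c_-^2},\qquad\text{whence}\quad
\omega(s,0)=-\frac{Is}{1+s^2}.
\]
By \eqref{w} and the bounds on the derivatives of $\omega$,
\[
\frac{\mathrm d\omega_s}{\mathrm ds}=\partial_s\omega(s,0)+O(\gamma)
=-I\,\frac{1-s^2}{(1+s^2)^2}+O(\gamma).
\]
In view of \eqref{I}, this is at most $-I/4$ for $|s|\leq\frac12$, once $c_0$ is
small enough, and \eqref{P3} follows.
\end{proof}

Let $\psi_s$ be the solution \eqref{wave} associated with
$(\phi_s,\mu_s,\omega_s)$. By \eqref{P2}, the waves $\psi_s$ and $\psi_{-s}$ have
the same frequency $\lambda$ and opposite angular velocities, and
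$\|\phi_{-s}\|=\|\phi_s\|$.

\section{Geometric instability}

The function $s\mapsto|\gamma\omega_s|t_h$ is continuous and vanishes at $0$. By
\eqref{P3}, it exceeds $\frac\pi4$ at $s=\frac12$ if $C_0$ is large enough. We may
thus fix $s\in(0,\frac12)$ such that, with $\Omega=\gamma\omega_s$,
\begin{equation}\label{choice}
|\Omega|t_h=\frac\pi4,\qquad\text{and then}\quad s\lesssim\frac1{|\gamma|t_h}.
\end{equation}
Let $u_h^1$ and $u_h^2$ be the solutions of \eqref{GP} obtained from $\psi_s$ and
$\psi_{-s}$ through \eqref{scaling}. Both have norm $\kappa$. They satisfy
\eqref{conc}: the first bound follows from \eqref{coerc} and \eqref{P1}, since
$|\frac nr-r|\geq|r-\sqrt n|$ and $\sqrt{nh}=1+O(h)$, and the second from
$\langle H\psi_{\pm s},\psi_{\pm s}\rangle\lesssim n$.

\begin{proof}[Proof of Theorem \ref{thmgeom}]
At $t=0$, \eqref{P1} and \eqref{choice} give
\begin{equation}\label{init}
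\|(\psi_s-\psi_{-s})(0)\|\leq\|\phi_s-\phi_{-s}\|\lesssim s
\lesssim\frac1{|\gamma|t_h}.
\end{equation}
At any time $t$,
\begin{align*}
\|\phi_s\|\,\e^{i\lambda t}\,\big\langle(\psi_s-\psi_{-s})(t),e_\pm\big\rangle
&=(1\pm s)\e^{\mp i\Omega t}-(1\mp s)\e^{\pm i\Omega t}\\
&=\pm2\big(s\cos\Omega t-i\sin\Omega t\big).
\end{align*}
In particular the data are distinct. Since $\|\phi_s\|\leq2$, Bessel's inequality,
\eqref{choice} and the concavity of the sine yield
\begin{equation}\label{sep}
\|(\psi_s-\psi_{-s})(t)\|\geq\sqrt2\,|\sin\Omega t|\geq\frac t{t_h},\qquad
0\leq t\leq t_h.
\end{equation}
Recall that $|\gamma|\sim|a_h|\kappa^2$. Dividing \eqref{sep} by \eqref{init}
proves $(i)$. Multiplying both by $\kappa$, with $t=t_h$, proves $(ii)$.
\end{proof}

\begin{rema}
In \cite{Th}, geometric instability is shown with solutions having the single
angular mode $\e^{in\theta}$. This is not needed for the theorem, but the same
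contraction provides such solutions too. Keep only $\ell=n$ in the definition of
$X$, and take $\phi=e_++w$, $\omega=0$ and $\mu=\langle N(\phi),e_+\rangle$. Then
\eqref{fix} gives $\|w\|_X\lesssim|\gamma|$ and $\|\partial_\gamma w\|_X\lesssim1$,
so that $\partial_\gamma\lambda=I+O(\gamma)\sim1$. For $0<\varepsilon\leq1$, and
with $c_0$ smaller, the resulting standing waves of \eqref{GP} with norms $\kappa$
and $(1+\varepsilon)\kappa$ have data $O(\varepsilon\kappa)$ apart, and their
frequencies differ by $\delta\sim|\gamma|\varepsilon$. Their components on $e_+$
show that their distance at time $t$ is $\gtrsim\kappa|\sin(\delta t/2)|$.
Choosing $\varepsilon$ so that $\delta t_h=\pi$ gives $(i)$ and $(ii)$ for this
pair, with $\gtrsim\kappa$ in place of $\geq\kappa$.
\end{rema}

\section{Projective instability}

We keep the same $s$ and the same two solutions. The change of unknown
\eqref{scaling} leaves $\dpr$ unchanged, so we may work with $\psi_{\pm s}$.

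\begin{proof}[Proof of Theorem \ref{thmproj}]
For unit vectors, $\|v_1-v_2\|^2\geq2-2\cos\dpr(v_1,v_2)$, and so
$\dpr(v_1,v_2)\leq\frac\pi2\|v_1-v_2\|$. The upper bound at $t=0$ therefore follows
from \eqref{init}. The initial distance is not zero, because the components
$(1+s,1-s)$ and $(1-s,1+s)$ of $\phi_s$ and $\phi_{-s}$ on $(e_+,e_-)$ are not
proportional.

By \eqref{choice}, at time $t_h$ the two profiles have turned relative to each
other by the angle $\beta=\frac\pi{2n}$. Since $\overline{\phi_{-s}}=\phi_s$,
\[
\|\phi_s\|^2\,\big\langle\psi_s(t_h),\psi_{-s}(t_h)\big\rangle
=\int_{\R^3}\phi_s(r,\theta,z)\,\phi_s(r,\theta+\beta,z)\dd y=:J.
\]
Replace $\theta$ by $\theta+\beta$ in this integral. By \eqref{sym} we have
$\phi_s(r,\theta+2\beta,z)=-\phi_s(r,\theta,z)$, so $J=-J$. The two solutions are
therefore orthogonal at time $t_h$, and their projective distance is $\frac\pi2$.
\end{proof}

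\end{document}
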